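\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\BB{\mathcal{B}}
\def\FF{\mathcal{F}}
\def\SSS{\mathcal{S}}
\def\YY{\mathcal{Y}}
\def\ad{\mathrm{ad}}
\def\tr{\mathrm{tr}}
\def\mm{\mathfrak{m}}
\def\dd{\mathfrak{d}}

\title{Knot inversion and Vassiliev invariants at all loop orders:\\
Wheels, forests and asymptotic parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the conjecture that rational Vassiliev invariants cannot distinguish a knot from its inverse, or equivalently that Jacobi diagrams with an odd number of legs vanish. We show that the connected diagrams with loops are spanned by forests acting as differential operators on wheels, and we analyse these elements by a differential calculus internal to the category of diagrams. Our main result is an asymptotic form of the conjecture at every loop order. The space of connected diagrams with $g$ loops and $n$ legs has dimension $O(n^{g-4})$ for odd $n$, against order $n^{g-1}$ for even $n$. The exact conjecture is not proved here.
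\end{abstract}

\paragraph*{MSC 2020:} 57K16, 18M30, 17B01

\tableofcontents

\section{Introduction and summary}

The rational Vassiliev invariants of knots form a polynomial algebra. Its generators are dual to the spaces $\BB_{g,n}$ of connected Jacobi diagrams with $g\geq1$ loops and $n\geq1$ legs, and reversing the orientation of the knot multiplies such a generator by $(-1)^n$ \cite{Kontsevich,BarNatan,CDM}. A conjecture going back to the beginnings of the subject asserts that these invariants never detect orientation \cite{BarNatan,Lin}, so that
\begin{equation}\label{eqn:conjecture}
\BB_{g,n}=0\qquad\text{for all odd } n~.
\end{equation}
By a theorem of Kuperberg \cite{Kuperberg96}, this would imply that they also fail to separate prime unoriented knots.

Earlier work on \eqref{eqn:conjecture} has treated small degrees or small numbers of loops. Kneissler verified it by computer up to degree $12$ \cite{Kneissler}. For $g\leq2$ it is elementary, the case $g=3$ is due to Moskovich and Ohtsuki \cite{MO}, and the case $g=4$ was recently proved by Kuperberg \cite{Kuperberg26}. In this paper we treat all loop orders at once. For even $n$ the dimension of $\BB_{g,n}$ has order $n^{g-1}$, the lower bound being due to Dasbach \cite{Dasbach}. The usual presentation of $\BB_{g,n}$, by polynomials in $g$ variables attached to trivalent graphs, allows the same growth for odd $n$. We prove instead that, for every fixed $g$,
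\begin{equation}\label{eqn:main}
\dim\BB_{g,n}=O\big(n^{g-4}\big)\qquad\text{for odd } n~.
\end{equation}
Hence at each loop order the proportion of generators of degree at most $N$ which detect orientation is $O(N^{-3})$. This falls short of \eqref{eqn:conjecture}: for $g\geq6$ we do not decide whether such generators exist.

In Section~\ref{sec:prelim} we fix our conventions and describe the differential calculus of diagrams. We regard diagrams as polynomial maps on a Lie algebra in a symmetric monoidal category, as in \cite{Vogel,HV}. We also record a diagrammatic version of the argument of Duflo and Vergne \cite{DV} that generic centralizers are abelian.

In Section~\ref{sec:wheels} we filter $\BB_{g,n}$ by the number of disjoint cycles. We show that the $m$-th graded piece is spanned by a finite list of forests, independent of $n$, contracted with $m$ wheels of arbitrary sizes. The action of diagrams as differential operators comes from \cite{Wheels}. Our elimination of legs is a variant of the use of link relations by Mellor and Thurston \cite{MT}.

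In Section~\ref{sec:parity} we prove that the graded pieces with $m\geq g-2$ vanish for odd $n$. The operators built from trees of wheels need not commute. The key point is that their commutators take values in an abelian centralizer, which reduces the problem to commutative algebra.

In Section~\ref{sec:dimensions} we count the remaining elements and obtain \eqref{eqn:main}. We also bound the leading coefficient of the growth for even $n$.

\section{\label{sec:prelim}Diagrammatic preliminaries}

All vector spaces are over $\mathbb{Q}$. This section sets up a notation in which calculations with diagrams can be written as formulas. See \cite{BarNatan,CDM} for background.

\subsection{Jacobi diagrams}

A Jacobi diagram is a finite graph with vertices of valence $1$ or $3$, together with a cyclic order at each trivalent vertex. Multiple edges, loops and circles without vertices are allowed. The univalent vertices are called legs and carry labels. Legs with the label $x$ are indistinguishable from each other, and we call them \emph{hairs}. Linear combinations of diagrams are always taken modulo the AS and IHX relations. These preserve the number of components, the first Betti number and the number of hairs. A combination is \emph{even} or \emph{odd} if the number of hairs in each of its terms is even or odd, respectively.

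The space $\BB_{g,n}$ is spanned by the connected diagrams with first Betti number $g$, with $n$ hairs and with no other legs. Such a diagram has $2g-2+n$ trivalent vertices and Vassiliev degree $g+n-1$. Throughout we assume that $g,n\geq1$.

\subsection{Differential calculus on diagrams}

A \emph{tensor of rank $r$} is a combination of diagrams with $r$ numbered legs and any number of hairs. We write it as $T(u_1,\dots,u_r)$. The single edge is $\langle u,v\rangle$ and the single trivalent vertex is
\begin{equation}
f(u,v,w)=\langle[u,v],w\rangle~.
\end{equation}
Substitution means gluing of legs. A symbol $e$, $e'$ or $e''$ which occurs twice indicates that the two corresponding legs are glued together. Every formula below is thus an identity between diagrams, and it remains valid after any further gluing.

A \emph{vector} is a tensor with a distinguished output leg. It is a \emph{covariant} if it has no other numbered leg, and an \emph{operator} if it has exactly one other. Operators form an algebra with a transposition $A\mapsto A^{\mathsf t}$ and a trace, and $\tr A=\tr A^{\mathsf t}$. The operator
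\begin{equation}
p:=\ad\, x=[x,\,\cdot\,]
\end{equation}
is odd and satisfies $p^{\mathsf t}=-p$.

The derivative $D_uT$ is the sum over all ways of turning one hair of $T$ into a new leg $u$. It obeys the Leibniz rule with respect to gluing, and the iterated derivative $D^kT$ is symmetric in its $k$ new legs. For a covariant $y$ we denote by $Dy$ the operator $u\mapsto D_uy$. Summing the IHX relations at all trivalent vertices of $T$ gives the standard invariance identity
\begin{equation}\label{eqn:invariance}
\big(D_{[\xi,x]}T\big)(u_1,\dots,u_r)+\sum_{i=1}^r T\big(u_1,\dots,[\xi,u_i],\dots,u_r\big)=0~.
\end{equation}
For a covariant $y$ and an operator $A$ it reads
\begin{equation}\label{eqn:equivariance}
[\xi,y]=D_{[\xi,x]}\,y\qquad\text{and}\qquad
(\ad\,\xi)\,A-A\,(\ad\,\xi)=D_{[\xi,x]}A~.
\end{equation}

\subsection{Neutral vectors}

\begin{defi}
A vector $z$, possibly with further numbered legs, is \emph{neutral} if $[x,z]=0$.
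\end{defi}

\begin{lem}\label{lem:neutral}
Let $z$ and $z'$ be neutral vectors.
\begin{itemize}
\item[(i)] Every covariant is neutral, and $p$ commutes with every operator.
\item[(ii)] One has $[z,v]=p\,D_vz$.
\item[(iii)] The expression $\ad\,z$ commutes with every operator, and $[z,z']=0$.
\end{itemize}
\end{lem}
\begin{proof}
Item (i) is \eqref{eqn:equivariance} with $\xi=x$. Differentiating $[x,z]=0$ gives $[v,z]+p\,D_vz=0$, which is item (ii). The first claim of item (iii) is the second identity in \eqref{eqn:equivariance} with $\xi=z$. The other claim follows from
\begin{equation}
\langle[z,z'],v\rangle=-\langle z',[z,v]\rangle=-\langle z',p\,D_vz\rangle=\langle p\,z',D_vz\rangle=0~,
\end{equation}
where the second equality is item (ii).
\end{proof}

\section{\label{sec:wheels}Wheels and forests}

In this section we construct a spanning set of $\BB_{g,n}$ in which all hairs lie on symmetrized wheels. The parity of $n$ plays no role yet.

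\subsection{Contraction with wheels}

For $a\geq1$ the \emph{wheel} is $\omega_a:=\tr\,p^a$. It vanishes for odd $a$, because $p^{\mathsf t}=-p$. As it has $a$ hairs,
\begin{equation}\label{eqn:euler}
D^{k+1}\omega_a(x,u_1,\dots,u_k)=(a-k)\,D^k\omega_a(u_1,\dots,u_k)~.
\end{equation}

\begin{defi}
An \emph{$m$-coloured diagram} is a diagram $E$ in which every leg is either a hair or carries one of the colours $1,\dots,m$. Let $k_i$ be the number of legs of colour $i$. For positive integers $a=(a_1,\dots,a_m)$, the \emph{contraction} $\langle E\rangle_a$ is obtained by gluing the legs of colour $i$ to the symmetric tensor $D^{k_i}\omega_{a_i}$, for every $i$. The \emph{collapsed graph} $\Gamma(E)$ is obtained from $E$ by merging the legs of each colour into one vertex, which is isolated if the colour does not occur. We call these $m$ vertices the \emph{wheel vertices}.
\end{defi}

The diagrams occurring in $\langle E\rangle_a$ are connected if and only if $\Gamma(E)$ is connected, and their first Betti number is $m+b_1(\Gamma(E))$.

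Let $\FF^m\subseteq\BB_{g,n}$ be the span of the diagrams which contain $m$ pairwise disjoint cycles. Disjoint cycles are linearly independent in homology, so
\begin{equation}\label{eqn:filtration}
\BB_{g,n}=\FF^1\supseteq\FF^2\supseteq\cdots\supseteq\FF^{g+1}=0~.
\end{equation}
The next lemma is the usual symmetrization argument, cf.\ \cite{BarNatan}.

\begin{lem}\label{lem:symmetrize}
The space $\FF^m$ is spanned by those contractions $\langle E\rangle_a$ of $m$-coloured diagrams which lie in $\BB_{g,n}$.
\end{lem}
\begin{proof}
These contractions clearly belong to $\FF^m$. Conversely, let $G$ be a diagram with $m$ disjoint cycles of lengths $a_1,\dots,a_m$. We argue by induction on the total length $a_1+\cdots+a_m$.

Deleting the edges of these cycles leaves an $m$-coloured diagram $E$ with $k_i=a_i$. Up to sign, $G$ is one of the $a_1!\cdots a_m!$ terms of $\langle E\rangle_a$. Any two terms are related by transpositions of neighbouring legs of the wheels. By IHX, each transposition changes a term by a diagram with $m$ disjoint cycles of smaller total length. Hence $G=\pm\langle E\rangle_a/(a_1!\cdots a_m!)$ modulo diagrams to which the inductive hypothesis applies.
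\end{proof}

\subsection{Removing hairs}

\begin{theo}\label{theo:span}
The quotient $\FF^m/\FF^{m+1}$ is spanned by the contractions $\langle E\rangle_a$ with the following properties:
\begin{itemize}
\item[(i)] $E$ is an $m$-coloured forest without hairs, which has $2g-2$ vertices in total.
\item[(ii)] $\Gamma(E)$ is connected and $b_1(\Gamma(E))=g-m$.
\item[(iii)] Every $a_i$ is even, and the integers $n_i:=a_i-k_i$ are nonnegative with sum $n$.
\end{itemize}
\end{theo}
\begin{proof}
By Lemma~\ref{lem:symmetrize} it is enough to consider a contraction $\langle E\rangle_a\in\BB_{g,n}$. If $E$ contains a cycle, then this cycle is disjoint from the $m$ wheels and $\langle E\rangle_a\in\FF^{m+1}$. Suppose therefore that $E$ is a forest with at least one hair. We show that $\langle E\rangle_a$ is a combination of contractions of coloured diagrams with fewer hairs.

If the hair lies on a component which is a single edge, then by connectedness the other end is coloured. This component is removed by \eqref{eqn:euler}.

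Otherwise the component has the form $\langle x,\ell\rangle$, where $\ell$ is a Lie monomial of length at least $2$ in the remaining legs. By the Jacobi identity, $\ell$ is a combination of monomials $[q,\xi]$ in which $q$ is a single leg. We have
\begin{equation}
\langle x,[q,\xi]\rangle=\langle q,[\xi,x]\rangle~.
\end{equation}
This vanishes if $q$ is a hair. If $q$ has colour $i$, then $[\xi,x]$ is one of the arguments of the $i$-th wheel. Writing $k=k_i-1$, the identity \eqref{eqn:invariance} gives
\begin{equation}
D^{k+1}\omega_{a_i}\big([\xi,x],u_1,\dots,u_k\big)
=-\sum_{j=1}^k D^k\omega_{a_i}\big(u_1,\dots,[\xi,u_j],\dots,u_k\big)~.
\end{equation}
Each term on the right-hand side yields the contraction of a coloured diagram with one hair fewer.

By induction on the number of hairs of $E$, the quotient is spanned by contractions of forests without hairs. For a nonzero contraction of this kind, properties (ii) and (iii) are immediate. If $E$ has $v$ trivalent vertices, then $v+\sum_i a_i=2g-2+n$. Together with (iii) this gives $v+\sum_ik_i=2g-2$, which is (i).
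\end{proof}

\begin{ex}
For $g=2$ the forest is a single edge. The space $\BB_{2,n}$ is therefore spanned by the elements $D\omega_{a_1}(e)\,D\omega_{a_2}(e)$ with $a_1+a_2=n+2$, together with $D^2\omega_{n+2}(e,e)$.
\end{ex}

\section{\label{sec:parity}Parity}

We now show that an odd contraction of a forest without hairs vanishes whenever its collapsed graph has first Betti number at most $2$. We first study the tensors which arise from trees of wheels, and then the ways of closing them up.

\subsection{Wheel tensors}

\begin{defi}
We define a set $\YY$ of covariants recursively, together with the wheel tensors. Given an even integer $a>0$ and $y_1,\dots,y_j\in\YY$, where $j\geq0$, the \emph{wheel tensor of rank $r$} with branches $y_1,\dots,y_j$ is
\begin{equation}
W^{(r)}(u_1,\dots,u_r):=D^{r+j}\omega_a(u_1,\dots,u_r,y_1,\dots,y_j)~.
\end{equation}
The elements of $\YY$ are the wheel tensors of rank $1$. We denote by $\SSS$ the unital algebra of operators generated by the wheel tensors of rank $2$, and by $J\subseteq\SSS$ the ideal generated by all commutators.
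\end{defi}

Wheel tensors are symmetric. By induction, a wheel tensor of rank $r$ has the parity of $r$. In particular, all elements of $\SSS$ are even. Since transposition reverses words in the generators,
\begin{equation}\label{eqn:transpose}
A^{\mathsf t}-A\in J~,
\end{equation}
for all $A\in\SSS$.

Triples of operators act from the right on tensors of rank $3$ by
\begin{equation}
(\tau\varphi)(u,v,w):=\tau(M_1u,M_2v,M_3w)\qquad\text{for }\ \varphi=M_1\otimes M_2\otimes M_3~.
\end{equation}
We write $M^{[i]}$ for the triple with $M$ in position $i$ and identities elsewhere. For $y\in\YY$ we put
\begin{equation}
\delta_y(u,v,w):=\langle D^2y(u,v),w\rangle~.
\end{equation}

\begin{lem}\label{lem:generators}
The following statements hold.
\begin{itemize}
\item[(i)] The operators $Dy$, with $y\in\YY$, belong to $\SSS$ and generate it.
\item[(ii)] The wheel tensors of rank $3$ generate the same $\SSS^{\otimes3}$-module as the tensors $\delta_y$, with $y\in\YY$.
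\end{itemize}
\end{lem}
\begin{proof}
Let $y=W^{(1)}$ have branches $y_1,\dots,y_j$. Write $W_i$ and $W_{il}$ for the wheel tensors obtained by omitting the indicated branches, and put $Y_i=Dy_i$. The Leibniz rule gives
\begin{equation}
Dy=W^{(2)}+\sum_iW_i^{(2)}\,Y_i
\end{equation}
and
\begin{align}
\delta_y(u,v,w)={}&W^{(3)}(u,v,w)+\sum_{i\neq l}W^{(3)}_{il}(Y_iu,Y_lv,w)\nonumber\\
&+\sum_i\Big(W_i^{(3)}(Y_iu,v,w)+W_i^{(3)}(u,Y_iv,w)+\delta_{y_i}\big(u,v,W_i^{(2)}w\big)\Big)~.
\end{align}
The expressions $W_i$, $W_{il}$ and $y_i$ are built from fewer wheels than $W$. Both inclusions in item (i), and then both inclusions in item (ii), follow by induction on the number of wheels.
\end{proof}

Recall that $p$ is central. A \emph{monomial} is an operator $p^rA$ with $r\geq0$ and $A\in\SSS$. It has the parity of $r$.

\begin{lem}\label{lem:operators}
Let $y\in\YY$ and $K,K'\in J$.
\begin{itemize}
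\item[(i)] The operator $\ad\,y=p\,Dy$ is a monomial, and $pJ=0$.
\item[(ii)] A monomial $M=p^rA$ with $r\geq1$ satisfies $M^{\mathsf t}=(-1)^rM$. In particular, odd monomials are antisymmetric.
\item[(iii)] The expression $\ad(Ku)$ commutes with all operators, and $K'\,\ad(Ku)=0$.
\end{itemize}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:neutral}, the operator $\ad\,y$ equals $p\,Dy$ and is central. Hence $p$ annihilates the commutator of $Dy$ with any element of $\SSS$. These commutators generate $J$ by Lemma~\ref{lem:generators}, which proves item (i). Item (ii) follows from item (i) and \eqref{eqn:transpose}.

Finally, the vectors $Ku$ and $K'v$ are neutral by item (i). Lemma~\ref{lem:neutral}~(iii) shows that $\ad(Ku)$ commutes with all operators, and then that $K'[Ku,v]=[Ku,K'v]=0$.
\end{proof}

For $y\in\YY$ we define two elements of $\SSS^{\otimes3}$ by
\begin{equation}
\Delta_y:=(Dy)^{[1]}-(Dy)^{[2]}\qquad\text{and}\qquad
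\nabla_y:=(Dy)^{[1]}-(Dy)^{[3]}~.
\end{equation}

\begin{lem}\label{lem:second}
Let $y,z\in\YY$, and put $Y=Dy$ and $Z=Dz$. Then
\begin{subequations}
\begin{gather}
\delta_y\,p^{[3]}=-f\Delta_y~,\label{eqn:second1}\\[4pt]
f\,\Big(Y^{[1]}Z^{[2]}-Z^{[1]}Y^{[2]}-\Delta_y\,(Z^{\mathsf t})^{[3]}+\Delta_z\,(Y^{\mathsf t})^{[3]}\Big)=0~.\label{eqn:second2}
\end{gather}
\end{subequations}
Moreover, $\gamma\,p^{[i]}\in f\,\SSS^{\otimes3}$ for every wheel tensor $\gamma$ of rank $3$ and $i=1,2,3$.
\end{lem}
\begin{proof}
Differentiating $[x,y]=0$ twice gives
\begin{equation}\label{eqn:pD2}
p\,D^2y(u,v)=[Yu,v]-[u,Yv]~.
\end{equation}
Since $p^{\mathsf t}=-p$, this is \eqref{eqn:second1}. Differentiating $[y,z]=0$ twice gives
\begin{equation}
[Yu,Zv]-[Zu,Yv]-[z,D^2y(u,v)]+[y,D^2z(u,v)]=0~.
\end{equation}
We substitute $\ad\,z=Zp$ and $\ad\,y=Yp$, apply \eqref{eqn:pD2}, and pair with $w$. The result is \eqref{eqn:second2}.

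For the last claim we may take $i=3$, because $\gamma$ is symmetric and $f$ is antisymmetric. It then follows from Lemma~\ref{lem:generators}~(ii) and \eqref{eqn:second1}.
\end{proof}

\subsection{Theta pairings}

Gluing two tensors of rank $3$ along their numbered legs defines the symmetric pairing
\begin{equation}
(\tau\,|\,\tau'):=\tau(e,e',e'')\,\tau'(e,e',e'')~.
\end{equation}
It satisfies $(\tau\varphi\,|\,\tau')=(\tau\,|\,\tau'\varphi^{\mathsf t})$, where $\varphi^{\mathsf t}$ is the factorwise transpose. In this subsection $\gamma$ denotes an arbitrary wheel tensor of rank $3$. We first show that commutators do not contribute to the relevant odd pairings.

\begin{lem}\label{lem:commutators}
Let $\varphi=M_1\otimes M_2\otimes M_3$ be a triple of monomials, at least one of which lies in $J$.
\begin{itemize}
\item[(i)] If $\varphi$ is odd, then $(f\varphi\,|\,f)=0$.
\item[(ii)] If all $M_i$ lie in $\SSS$, then $(f\varphi\,|\,\gamma)=0$.
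\end{itemize}
\end{lem}
\begin{proof}
After permuting the three edges we may assume that $M_1=K\in J$. Put $M=M_3^{\mathsf t}M_2$. By Lemma~\ref{lem:operators}~(iii),
\begin{equation}\label{eqn:Kedge}
(f\varphi)(u,v,w)=\big\langle M\,\ad(Ku)\,v,w\big\rangle~,
\end{equation}
and exchanging $v$ with $w$ replaces $M$ by $-M^{\mathsf t}$.

In case (i) the monomial $M$ is odd, so $-M^{\mathsf t}=M$. Thus \eqref{eqn:Kedge} is symmetric in $v,w$, and its pairing with $f$ vanishes. In case (ii) we have $M^{\mathsf t}-M\in J$, and this element annihilates $\ad(Ku)$. Thus \eqref{eqn:Kedge} is antisymmetric in $v,w$, and its pairing with $\gamma$ vanishes.
\end{proof}

\begin{lem}\label{lem:ff}
One has $(f\varphi\,|\,f)=0$ for every odd triple of monomials $\varphi$.
\end{lem}
\begin{proof}
By \eqref{eqn:transpose} and Lemma~\ref{lem:operators}~(ii), the element $\varphi+\varphi^{\mathsf t}$ is a sum of odd triples with a factor in $J$. Lemma~\ref{lem:commutators}~(i) then gives
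$2\,(f\varphi\,|\,f)=\big(f(\varphi+\varphi^{\mathsf t})\,\big|\,f\big)=0$.
\end{proof}

\begin{lem}\label{lem:fgamma}
One has $(f\varphi\,|\,\gamma)=0$ for all $\varphi\in\SSS^{\otimes3}$.
\end{lem}
\begin{proof}
Let $P=\SSS/J$. This algebra is commutative, it is generated by the classes of the operators $Dy$, and transposition acts on it as the identity. By Lemmas~\ref{lem:commutators}~(ii) and \ref{lem:generators}~(ii), the linear maps
\begin{equation}
X_\gamma(\varphi):=(f\varphi\,|\,\gamma)\qquad\text{and}\qquad X_y(\varphi):=(f\varphi\,|\,\delta_y)
\end{equation}
descend to $P^{\otimes3}$. Let $\mm$ be the kernel of the multiplication map $P^{\otimes3}\to P$. It is generated by the elements $\Delta_y$ and $\nabla_y$. Let $\dd\subseteq\mm$ be the ideal generated by the $\Delta_y$ alone.

We first show that every $X_y$ vanishes on $\dd\,\mm$. Using \eqref{eqn:second1} twice, we obtain
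\begin{align}
X_y(\Delta_{y'}\varphi)&=-\big(\delta_{y'}\,p^{[3]}\varphi\,\big|\,\delta_y\big)
=\big(\delta_{y'}\,\big|\,\delta_y\,p^{[3]}\varphi^{\mathsf t}\big)\nonumber\\[4pt]
&=-\big(\delta_{y'}\,\big|\,f\Delta_y\varphi^{\mathsf t}\big)=-X_{y'}(\Delta_y\varphi)~.\label{eqn:exchange}
\end{align}
The element in brackets in \eqref{eqn:second2} has class $\Delta_y\nabla_z-\Delta_z\nabla_y$ in $P^{\otimes3}$. For fixed $\varphi$, the expression
\begin{equation}
X_y\big(\Delta_{y'}\nabla_{y''}\varphi\big)
\end{equation}
is therefore symmetric in $y',y''$. It is antisymmetric in $y,y'$ by \eqref{eqn:exchange}. A function of three variables with these two symmetries is zero, so $X_y(\dd\,\mm)=0$.

Next we show that $X_y$ vanishes on $\mm^2$. Let $s$ be the automorphism of $P^{\otimes3}$ which exchanges the first two factors. Since $f$ is antisymmetric and $\delta_y$ is symmetric in its first two arguments, $X_y\circ s=-X_y$. Moreover, $s$ preserves $\mm$ and is the identity modulo $\dd$. For $\mu,\nu\in\mm$ it follows that
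\begin{equation}
2X_y(\mu\nu)=X_y\big((\mu-s\mu)\,\nu+(s\mu)\,(\nu-s\nu)\big)=0~.
\end{equation}
By Lemma~\ref{lem:generators}~(ii), the map $X_\gamma$ also vanishes on the ideal $\mm^2$.

Finally, $X_\gamma$ is alternating in all three factors. For $A,B,C\in P$ this gives
\begin{equation}
6\,X_\gamma(A\otimes B\otimes C)=X_\gamma\left(\det\begin{pmatrix}
A^{[1]}&A^{[2]}&A^{[3]}\\ B^{[1]}&B^{[2]}&B^{[3]}\\ C^{[1]}&C^{[2]}&C^{[3]}
\end{pmatrix}\right)~.
\end{equation}
Subtracting the first column from the other two shows that the determinant lies in $\mm^2$. Hence $X_\gamma=0$.
\end{proof}

\begin{propo}\label{propo:theta}
Let each of $\tau,\tau'$ be either $f$ or a wheel tensor of rank $3$, and let $\varphi$ be a triple of monomials. If $(\tau\varphi\,|\,\tau')$ is odd, then it vanishes.
\end{propo}
\begin{proof}
Suppose that $\varphi$ contains a factor $p$ and that one of $\tau,\tau'$ is a wheel tensor. Since $p$ is central, we may move it next to this tensor. By the last claim of Lemma~\ref{lem:second}, the pairing is then a combination of odd pairings of the same form in which that wheel tensor is replaced by $f$.

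After at most two such steps we reach one of two cases. Either $\tau=\tau'=f$, and Lemma~\ref{lem:ff} applies, or $\varphi\in\SSS^{\otimes3}$. In the latter case $\varphi$ is even, so exactly one of $\tau,\tau'$ is a wheel tensor, and Lemma~\ref{lem:fgamma} applies.
\end{proof}

\subsection{Collapsed graphs with at most two loops}

We can now prove the main result of this section.

\begin{theo}\label{theo:parity}
Let $E$ be a coloured forest without hairs such that $\Gamma(E)$ is connected and $b_1(\Gamma(E))\leq2$. Then every odd contraction $\langle E\rangle_a$ vanishes.
\end{theo}
\begin{proof}
We may assume that all $a_i$ are even. Then $E$ has an odd number of legs, and so it has a trivalent vertex. If $\Gamma(E)$ is a tree, then cutting at this vertex writes $\langle E\rangle_a$ as $f(z,z',z'')$ for three covariants. This vanishes by Lemma~\ref{lem:neutral}.

Otherwise we pass to the core of $\Gamma(E)$, obtained by repeatedly deleting vertices of valence $1$. Each tree hanging from the core by an edge defines a covariant. If the tree contains a trivalent vertex of $E$, then it involves the bracket of two covariants and vanishes. We may thus assume that all these covariants belong to $\YY$.

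A wheel vertex of valence $r$ in the core now contributes a wheel tensor of rank $r$. A trivalent vertex of $E$ in the core contributes either $f$ or an operator $\pm\ad\,y$ with $y\in\YY$. By Lemma~\ref{lem:operators}~(i), each path through bivalent vertices of the core contributes a monomial. There are four possible shapes of the core.

\smallskip\noindent
\emph{A circle.} The contraction is $\tr M$ for an odd monomial $M$. It vanishes because $M$ is antisymmetric.

\smallskip\noindent
\emph{A figure eight.} The contraction is $W^{(4)}(e,Me,e',M'e')$. As $W^{(4)}$ is even, one of $M,M'$ is odd and hence antisymmetric. The contraction vanishes because $W^{(4)}$ is symmetric.

\smallskip\noindent
\emph{Two circles joined by a path.} The contraction is $\langle z,M_0z'\rangle$. Here $M_0$ is a monomial, and each of the covariants $z,z'$ has the form
\begin{equation}
\langle z,u\rangle=\tau(e,Me,u)~,
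\end{equation}
where $M$ is a monomial and $\tau$ is $f$ or a wheel tensor. If $M_0$ is odd, then $M_0z'=0$ since $z'$ is neutral. Otherwise one of the two covariants is even, say $z$, and we show that $z=0$.

If $\tau$ is a wheel tensor, then $M$ is odd and $z=0$ by symmetry. If $\tau=f$, then $M$ is even and $K:=M-M^{\mathsf t}$ lies in $J$. Applying Lemma~\ref{lem:neutral}~(ii) to the neutral vector $Ku$ gives
\begin{equation}
2z=[e,Ke]=-p\,\big((D_eK)\,e\big)=0~,
\end{equation}
where the last equality holds because $(D_eK)\,e$ is a covariant.

\smallskip\noindent
\emph{A theta graph.} The contraction vanishes by Proposition~\ref{propo:theta}.
\end{proof}

\section{\label{sec:dimensions}Dimensions}

We conclude by counting the spanning elements which survive, and by comparing the two parities.

\subsection{The odd part}

Let $c_{g,m}$ be the number of coloured forests with properties (i) and (ii) of Theorem~\ref{theo:span}. It is finite and independent of $n$.

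\begin{theo}\label{theo:main}
Let $g\geq1$ and let $n$ be odd. Then every diagram in $\BB_{g,n}$ which contains at least $g-2$ pairwise disjoint cycles vanishes, and
\begin{equation}
\dim\BB_{g,n}\ \leq\ \sum_{m=1}^{g-3}\,c_{g,m}\binom{n+m-1}{m-1}~.
\end{equation}
In particular, $\dim\BB_{g,n}=O(n^{g-4})$ for fixed $g$.
\end{theo}
\begin{proof}
Theorems~\ref{theo:span} and \ref{theo:parity} give $\FF^m=\FF^{m+1}$ for all $m\geq\max(1,g-2)$. By \eqref{eqn:filtration} these spaces vanish, which is the first claim. For each remaining $m$, a spanning element of $\FF^m/\FF^{m+1}$ is specified by one of $c_{g,m}$ forests together with nonnegative integers $n_1,\dots,n_m$ whose sum is $n$.
\end{proof}

\begin{rem}
The vanishing theorems of \cite{MO,Kuperberg26} follow, as does the case $g=5$. Indeed, for $g\leq5$ only $m\leq2$ remains. The forest has an odd number of legs and at most $8$ vertices, so it contains a tree with $3$ or $5$ legs. By AS such a tree vanishes when only two colours are available.
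\end{rem}

\subsection{The even part}

We use the following theorem of Dasbach \cite{Dasbach}, see also \cite[Chapter~14]{CDM}. For $g\geq2$ and even $n$, the Pont-Neuf diagrams in $\BB_{g,n}$ are linearly independent. They are indexed by the integer tuples
\begin{equation}\label{eqn:dasbach}
0\leq b_1\leq\cdots\leq b_g\qquad\text{with}\qquad b_1+\cdots+b_{g-1}+2b_g=n~.
\end{equation}

\begin{propo}\label{propo:even}
Fix $g\geq2$. As $n$ tends to infinity through even integers,
\begin{equation}
\frac{1}{(g+1)!}+o(1)\ \leq\ \frac{(g-1)!}{n^{g-1}}\,\dim\BB_{g,n}\ \leq\ \frac{g^{g-2}}{2^{g-1}\,g!}+o(1)~.
\end{equation}
\end{propo}
\begin{proof}
Taking successive differences identifies the tuples \eqref{eqn:dasbach} with the partitions of $n$ into parts $2,3,\dots,g+1$. Their number is asymptotic to $n^{g-1}/\big((g-1)!\,(g+1)!\big)$, which is Dasbach's lower bound.

By Theorem~\ref{theo:span}, the quotient $\BB_{g,n}/\FF^g$ has dimension $O(n^{g-2})$. For $m=g$ the collapsed graph is a tree. As in the proof of Theorem~\ref{theo:parity}, the contraction then vanishes unless $E$ has no trivalent vertex. Thus $\Gamma(E)$ is one of the $g^{g-2}$ labelled trees on the $g$ wheel vertices.

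Each tree fixes the parities of the $n_i$, which leaves $(n/2)^{g-1}/(g-1)!+O(n^{g-2})$ choices. Relabelling the wheels does not change the contraction. The symmetric group acts freely on the data with pairwise distinct $n_i$, and only $O(n^{g-2})$ choices are not of this kind. Dividing by $g!$ gives the upper bound.
\end{proof}

\begin{cor}
Fix $g\geq1$. Among the generators of rational Vassiliev invariants with loop order $g$ and degree at most $N$, the proportion which change sign under knot inversion is
\begin{equation}
\frac{\sum_{n\leq N-g+1,\ n\text{ odd}}\ \dim\BB_{g,n}}{\sum_{n\leq N-g+1}\ \dim\BB_{g,n}}=O\big(N^{-3}\big)~.
\end{equation}
\end{cor}
\begin{proof}
By Theorem~\ref{theo:main} the numerator vanishes for $g\leq3$ and is $O(N^{g-3})$ for $g\geq4$. In the latter case the denominator has order $N^g$ by Proposition~\ref{propo:even}.
\end{proof}

\end{document}
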